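# Sharp convergence rates for discrete harmonic maps between Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster, Loustau and Monsaingeon proved that discrete harmonic maps with cotangent weights converge in $L^2$, for maps of nonzero degree into a negatively curved surface and acute midpoint subdivisions of a surface. We prove convergence in $W^{1,\infty}$ in every dimension, for every target, on arbitrary regular meshes, and near every nondegenerate or Morse–Bott harmonic map, stable or not. The errors are $O(h^2)$ in $L^p$ and in energy, $O(h^2\log\frac1h)$ in $L^\infty$, and $O(h)$ in $W^{1,\infty}$. The $L^p$, $L^\infty$ and $W^{1,\infty}$ rates are sharp, including the logarithm. For edge weights of bounded ratio, we also replace the conjectural convexity hypothesis in their general convergence theorem by nondegeneracy.

## 1. Introduction

### 1.1 Setting

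Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge2$, and let $N$ be a complete Riemannian manifold. Both are smooth. Fix a homomorphism $\rho:\pi_1M\to\operatorname{Isom}(N)$. A *map* means a $\rho$-equivariant map $\widetilde M\to N$, so trivial $\rho$ gives ordinary maps $M\to N$. The energy is $E(w)=\frac12\int_M|dw|^2$.

At a smooth harmonic map $w$, the second variation is the following form on sections of the bundle $w^*TN$ over $M$:
$$J(\sigma,\sigma)=\int_M\operatorname{tr}j_\sigma,\qquad j_\sigma(e)=|\nabla_e\sigma|^2-\langle \mathrm{Rm}(\sigma,dw(e))dw(e),\sigma\rangle .$$
Its kernel consists of the Jacobi fields, and $w$ is *nondegenerate* if $\ker J=0$.

A *clean family* is a nonempty set $Z$ of harmonic maps with two properties:

- $Z$ is a finite-dimensional manifold without boundary, the evaluation $Z\times\widetilde M\to N$ is smooth, and its derivative identifies $T_wZ$ with $\ker J$.
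- Some group of isometries of $N$ commuting with $\rho$ acts cocompactly on $Z$. This is automatic if $Z$ is compact.

A single nondegenerate map is a clean family. So is the family of rotations $S^m\to S^m$ for $m\ge3$, whose members are unstable [Sm].

Fix $\theta>0$. A triangulation of $M$ is a *$\theta$-regular mesh of size $h$* if each $m$-simplex $T$, with vertices $x_i$, satisfies:

- The distances $d(x_i,x_j)$ are at most $h$ and are the edge lengths of a Euclidean simplex $T^0$ of volume at least $\theta h^m$.
- $T$ is parametrized by the Riemannian centres of mass of the $x_i$, with barycentric coordinates $\lambda_{x_i}$.

For surfaces these are the geodesic triangulations with edge lengths comparable to $h$ and angles bounded away from $0$. In any dimension one obtains such meshes by uniformly subdividing a smooth triangulation and straightening the small simplices.

The cotangent weights are
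$$\omega^0_{xy}=\sum_{T\ni x,y}\omega^T_{xy},\qquad \omega^T_{xy}=-\int_{T^0}\nabla\lambda_x\cdot\nabla\lambda_y .$$
Edge weights are *of cotangent type* if $|\omega_{xy}-\omega^0_{xy}|\le h^m/\theta$. They may be negative. The angles of $T$ and $T^0$ differ by $O(h^2)$, so this class includes the weights of [GLM] and the hyperbolic weights used in [ZLL].

A *discrete map* is an equivariant map $v$ defined on the lifted vertices. Its energy is
$$E_h(v)=\tfrac12\sum_{\text{edges }xy}\omega_{xy}\,d(v(x),v(y))^2 ,$$
with one lift taken for each edge of $M$. It is *discrete harmonic* if it is a critical point of $E_h$. We write $\hat v$ for its centre of mass interpolation, and put $\mu_x=\int_M\lambda_x$.

### 1.2 Previous results

The main theorem of Gaster, Loustau and Monsaingeon [GLM] concerns closed surfaces of negative Euler characteristic. It assumes a negatively curved target, a homotopy class of nonzero degree, and iterated midpoint subdivisions with acute angles bounded away from $\pi/2$. The conclusion is that $\hat v\to w$ in $L^2$ and $E_h(v)\to E(w)$. No rate is stated.

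Their general theorem [GLM, §4.2] gives $L^2$ convergence for nonpositively curved targets and positive "almost asymptotically Laplacian" weights. It assumes that $E_h$ is strongly convex with modulus at least a constant times $h^c$, where $c<1$. The value $c=1$ is allowed for surfaces with weights of bounded ratio. They obtain uniform convergence and $E(\hat v)\to E(w)$ only for surfaces, under a conjectured uniform convexity bound and, for the energy, stronger conditions on the weights. They leave open a uniform Lipschitz bound for $\hat v$ [GLM, §§4.3–4.4].

The following is known for related finite element methods.

- For nodal constraints, Bartels [Ba] proved weak subsequential convergence in dimension two. Order $h$ in $H^1$ is known for stable maps into spheres and certain other hypersurfaces, on flat domains of dimension at most three [HTW, BPW]. Steinhilber [St] obtained it on curved domains for maps into curves and into $S^2$.
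- For geodesic finite elements on flat domains, optimal $H^1$ and $L^2$ rates are due to Grohs–Hardering–Sander [GHS] and Hardering [Ha].
- Neumann–Hardering–Praetorius [NHP] recently extended these rates to hypersurfaces with boundary of dimension at most three. Like [GHS, Ha], they treat local minimizers near which the energy is uniformly convex along geodesic homotopies.

I know of no earlier sharp maximum norm estimates for these harmonic map schemes, and no earlier rates for unstable or Morse–Bott harmonic maps. The cited papers also treat boundary conditions, and some treat higher-order elements. Neither is considered here.

### 1.3 New results

Say that $v$ is *within $\varepsilon$ of $Z$* if $\max_xd(v(x),w(x))\le\varepsilon$ for some $w\in Z$, where $x$ ranges over the vertices.

**Theorem 1.** *Let $Z$ be a clean family and $\theta>0$. There are $h_0,\varepsilon_0,C>0$ such that the following holds for every $\theta$-regular mesh of size $h\le h_0$ with weights of cotangent type.*

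*(a) There is a discrete harmonic map within $\varepsilon_0$ of $Z$. It is unique if $Z$ is a single map.*

*(b) For every discrete harmonic map $v$ within $\varepsilon_0$ of $Z$, there is $w\in Z$ such that $\hat V=\log_w\hat v$ satisfies*
$$\|\hat V\|_{L^p}\le Cp\,h^2\quad(2\le p<\infty),\qquad \|\hat V\|_{L^\infty}\le Ch^2\log\tfrac1h,\qquad \|\nabla\hat V\|_{L^\infty}\le Ch,$$
$$|E_h(v)-E(w)|+|E(\hat v)-E(w)|\le Ch^2 .$$

In particular the maps $\hat v$ are uniformly Lipschitz. The neighbourhood in the theorem is independent of $h$ and involves no derivatives. For nonnegative weights and the following targets, the result is global.

**Corollary 2.** *Assume one of the following.*

*(i) $N$ is the universal cover of a closed negatively curved manifold $N_0$, and $\rho$ is induced by any homotopy class of maps $M\to N_0$.*

*(ii) $N$ is a symmetric space of noncompact type, and $\rho:\pi_1M\to\operatorname{Isom}_0(N)$ is reductive.*

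*Then on every sufficiently fine $\theta$-regular mesh with nonnegative weights of cotangent type, discrete harmonic maps exist. Every one of them satisfies the estimates of Theorem 1(b) for some harmonic map $w$.*

Iterated midpoint subdivisions have edge lengths comparable to $2^{-n}$ and angles bounded below [GLM, §5.2]. So case (i) contains the main theorem of [GLM]. In that setting it also gives uniform convergence, convergence of $E(\hat v)$ and the Lipschitz bound unconditionally.

**Theorem 3 (sharpness).** *(a) If $Z=\{w\}$ and $w$ is not totally geodesic, then $\|\hat V\|_{L^2}\ge ch^2$ and $\|\nabla\hat V\|_{L^\infty}\ge ch$ for some $c>0$ and all small $h$.*

*(b) There are a harmonic diffeomorphism from a closed surface onto a hyperbolic surface, and a sequence of iterated midpoint subdivisions with cotangent weights, for which $\|\hat V\|_{L^\infty}\ge ch^2\log\frac1h$.*

The last result concerns weights that need not be of cotangent type. Define the discrete tension field of $w$ and its norm by
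$$\tau_x=\mu_x^{-1}\sum_{y\sim x}\omega_{xy}\log_{w(x)}w(y),\qquad \eta^2=\sum_x\mu_x|\tau_x|^2 .$$

**Theorem 4.** *Let $N$ be a Hadamard manifold and $w$ a nondegenerate harmonic map. Consider $\theta$-regular meshes with arbitrary weights in $[\theta h^{m-2},h^{m-2}/\theta]$. If $h$ and $\eta$ are small, then discrete harmonic maps exist, and each satisfies*
$$\sum_x\mu_x\,d(v(x),w(x))^2\le C\eta^2 .$$
*If $h,\eta\to0$ and $\max_x|\tau_x|$ stays bounded, then $\max_xd(v(x),w(x))\to0$.*

Almost asymptotically Laplacian weights of bounded ratio are comparable to $h^{m-2}$ and have $\eta=O(h)$ and $\max|\tau_x|=O(1)$ [GLM, §3.5]. Interpolation is Lipschitz for the $L^2$ and $L^\infty$ distances [GLM, §§1.3, 2.2]. For such weights, therefore, $\hat v\to w$ uniformly, and at rate $h$ in $L^2$, in every dimension. The convexity hypothesis of [GLM] implies nondegeneracy, as shown at the end of §6. We do not prove their convexity conjecture itself.

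**Method.** The proof of Theorem 1 builds an approximate solution from the scalar Ritz projection, with a residual of order $h^2$. A contraction argument and a Lyapunov–Schmidt reduction then give an exact solution. The use of nondegeneracy in place of stability follows Dziuk and Hutchinson's work on minimal surfaces [DH].

## 2. Finite element estimates

Throughout, $h$ is small, $\ell=\log(1/h)$ and $q=2m$. We write $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$ for the $L^p$ and $W^{1,p}$ norms, and $p'$ for the conjugate exponent. Constants $C,c$ are independent of the mesh and of $p$.

### 2.1 Local estimates

Suppose points $p_i$ lie within $Ch$ of the centre of a normal chart. After dilation by $1/h$, the metric is Euclidean up to $O(h^2)$ in every $C^k$ norm. Apply the implicit function theorem to $\sum\lambda_i\log_pp_i=0$ and scale back. This gives
$$\text{centre of mass}=\sum\lambda_ip_i+O(h^3)\quad\text{in }C^2\text{ as a function of }\lambda \tag{2.1}$$
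(compare [DGW]). Thus each rescaled mesh simplex is an $O(h^2)$ perturbation of a Euclidean simplex from a compact family. The estimates below follow by scaling.

Let $S_h$ be the span of the functions $\lambda_x$, and let $Iu=\sum u(x)\lambda_x$. Write $\delta_eu=u(x)-u(y)$ for an edge $e=xy$, and $a(u,\phi)=\int_M\nabla u\cdot\nabla\phi$. For $u,\phi\in S_h$,
$$a(u,\phi)=\sum_e\omega^*_e\,\delta_eu\,\delta_e\phi,\qquad \omega_e^*=\omega_e^0+O(h^m)=O(h^{m-2}). \tag{2.2}$$

For $u\in S_h$, let $[u]$ be the function equal to $\max_T|u|$ on each simplex $T$. Then $\|[u]\|_p\asymp\|u\|_p$. On $T$ we have $|\nabla u|\asymp h^{-1}\max_{e\subset T}|\delta_eu|$ and $|\nabla^2u|\le C|\nabla u|$. The inverse inequalities are
$$h\|u\|_{1,p}\le C\|u\|_p,\qquad \|u\|_\infty\le C\|u\|_\ell,\qquad \|u\|_{1,\infty}\le C\|u\|_{1,\ell}. \tag{2.3}$$
The last two hold because $h^{-m/\ell}$ is constant.

For $f$ smooth on $T$, we have $|f-If|+h|\nabla(f-If)|\le Ch^2\max_T(|\nabla f|+|\nabla^2f|)$. Apply this to $(\chi-\chi(x))u$, where $\chi$ is smooth, $u\in S_h$ and $x$ is a vertex of $T$. The difference $D=\chi u-I(\chi u)$ then satisfies
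$$|D|+h|\nabla D|\le Ch^2\Big(\|\nabla\chi\|_\infty|\nabla u|+\big(\|\nabla\chi\|_\infty+\|\nabla^2\chi\|_\infty\big)[u]\Big). \tag{2.4}$$

Let $Qf\in S_h$ take at each vertex $x$ the mean of $f\circ\exp_x$ over the ball of radius $h$. Subtracting a function affine in normal coordinates and using Poincaré's inequality gives the usual Clément estimate
$$\|\nabla(f-Qf)\|_{L^p(T)}\le Ch\,\big\||\nabla f|+|\nabla^2f|\big\|_{L^p(T^*)},\qquad 1\le p\le\infty. \tag{2.5}$$
Here $T^*$ is the ball of radius $2h$ about a vertex of $T$.

**Lemma 5.** *For a fixed smooth matrix function $B$ and vector-valued $u,\phi$ with components in $S_h$,*
$$|a(I(Bu),\phi)-a(u,I(B^{\mathsf T}\phi))|\le C\|u\|_p\|\phi\|_{1,p'} .$$

*Proof.* By (2.4) and (2.3), removing both interpolation operators costs at most $Ch\|u\|_{1,p}\|\phi\|_{1,p'}\le C\|u\|_p\|\phi\|_{1,p'}$. In $a(Bu,\phi)-a(u,B^{\mathsf T}\phi)$, the terms containing both $\nabla u$ and $\nabla\phi$ cancel. Integrate by parts in the remaining term containing $\nabla u$. ∎

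### 2.2 The Ritz projection

We use three standard facts about the Laplacian on a closed manifold. Let $2\le p<\infty$.

- If $-\Delta\varphi=\psi$ and $\int\varphi=0$, then $\|\varphi\|_{W^{2,p'}}\le Cp\|\psi\|_{p'}$.
- If $\Delta u=\operatorname{div}F$, then $\|\nabla u\|_p\le Cp\|F\|_p$.
- The Green function satisfies $|\nabla_y^k\nabla_zG(y,z)|\le Cd(y,z)^{1-m-k}$ for $k=1,2$.

Define $Ru\in S_h$ by $\int(u-Ru)=0$ and $a(u-Ru,\phi)=0$ for all $\phi\in S_h$. On Euclidean domains the next lemma goes back to Rannacher and Scott [RS]. The pointwise bound by a maximal function is due there to Diening, Rolfes and Salgado [DRS]. We give a proof for Riemannian simplices.

**Lemma 6.** *(i) $\|\nabla Ru\|_p\le C\|\nabla u\|_p$ for $4\le p\le\infty$.*

*(ii) For fixed smooth $u$, the function $z=Ru-Iu$ satisfies $\|z\|_{1,\infty}\le Ch$, and $\|z\|_p\le Cph^2$ for $2\le p<\infty$.*

*(iii) Let $4\le p<\infty$ and $u\in S_h$. If $|a(u,\phi)|\le\kappa\|\phi\|_{1,p'}$ for all $\phi\in S_h$, then $\|\nabla u\|_p\le Cp\kappa$.*

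*Proof.* (i) Fix a point $x_0$ inside a simplex, and write $B_r=B_r(x_0)$ and $f=u-Ru$. For a constant $K\ge4$ to be chosen, put
$$A^2=\sup_{r>0}r^{-m}\int_{B_r}|\nabla u|^2,\qquad S^2=\sup_{r\ge Kh}r^{-m}\int_{B_r}|\nabla f|^2<\infty .$$
We claim that, with $C$ independent of $K$,
$$S^2\le C(A+S)(A+S/K). \tag{2.6}$$
Radii above a fixed small $r_0$ contribute at most $C\|\nabla u\|_2^2\le CA^2$. So let $Kh\le r\le r_0$.

Let $\psi$ be supported in $B_{3r}$, with mean zero and $\|\psi\|_2=1$, and solve $-\Delta\varphi=\psi$. Then $\int f\psi=a(f,\varphi-Q\varphi)$. By (2.5) and the $H^2$ estimate, the simplices meeting $B_{8r}$ contribute at most $Chr^{m/2}S$.

Since $\psi$ has mean zero, the Green function bound gives
$$|\nabla\varphi|+|\nabla^2\varphi|\le Cr^{1+m/2}d(\cdot,x_0)^{-m-1}\quad\text{outside }B_{6r}.$$
Also $\int_{B_{2^jr}}|\nabla f|\le C(2^jr)^mS$. Hence the remaining simplices at distance about $2^jr$ contribute at most $C2^{-j}hr^{m/2}S$. Summing over $j$ and taking the supremum over $\psi$ gives
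$$\|f-\bar f\|_{L^2(B_{3r})}\le Chr^{m/2}S,$$
where a bar denotes the mean over $B_{3r}$.

Put $U=Ru-\overline{Ru}$. With Poincaré's inequality for $u$, we obtain
$$r^{-1}\|U\|_{L^2(B_{3r})}\le Cr^{m/2}(A+S/K),\qquad \|\nabla U\|_{L^2(B_{3r})}\le Cr^{m/2}(A+S).$$
Take a cutoff $0\le\chi\le1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $|\nabla^k\chi|\le Cr^{-k}$. The definition of $R$ gives
$$\int\chi|\nabla U|^2=-\int U\,\nabla\chi\cdot\nabla U+a\big(U,\chi U-I(\chi U)\big)+a\big(u,I(\chi U)\big).$$
By (2.4), $\|\nabla(\chi U-I(\chi U))\|_2\le Cr^{m/2}(A+S)/K$. Each term on the right is therefore at most $Cr^m(A+S)(A+S/K)$. This proves (2.6).

Fixing $K$ large gives $S\le CA$. Since $|\nabla Ru|$ is comparable to a constant on each simplex, $|\nabla Ru(x_0)|\le CK^{m/2}(A+S)\le CA$. The Hardy–Littlewood maximal theorem in $L^{p/2}$ now proves (i).

(ii) We have $z=R(u-Iu)$, and the mean of $z$ is $O(h^2)$. So (i) gives $\|z\|_{1,\infty}\le Ch$, and hence $\|\nabla f\|_\infty\le Ch$. For any $\psi$ of mean zero,
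$$\Big|\int f\psi\Big|=|a(f,\varphi-Q\varphi)|\le Cph^2\|\psi\|_{p'} .$$
Thus $\|f\|_p\le Cph^2$, and the bound for $z$ follows.

(iii) The functional $a(u,\cdot)$ vanishes on constants. By Poincaré's inequality and the Hahn–Banach theorem, there is a vector field $F$ with $\|F\|_p\le C\kappa$ and $a(u,\phi)=\int F\cdot\nabla\phi$ on $S_h$. Solve $\Delta\tilde u=\operatorname{div}F$. Then $u-R\tilde u$ is constant, and (i) applies. ∎

## 3. The discrete energy near a harmonic map

In §§3–5 the weights are of cotangent type. Fix $w\in Z$. Embed $w^*TN$ isometrically as a subbundle of $M\times\mathbb R^n$, with orthogonal projection $P$. By cocompactness it suffices to consider $w$ in a compact subset of $Z$. The auxiliary choices can be made locally smoothly in $w$, so the constants below are uniform in $w$.

Put
$$X_h=\{V\in S_h^n: V_x:=V(x)\in (w^*TN)_x\text{ at every vertex }x\},\qquad \mathcal E(V)=E_h(\exp_wV).$$
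For a linear functional on $X_h$, let $\|\cdot\|_{-1,p}$ be the norm dual to $\|\cdot\|_{1,p'}$. Write
$$\mathcal E'(V)=\mathcal R+HV+\mathcal N(V),\qquad \mathcal R=\mathcal E'(0),\quad H=\mathcal E''(0).$$

### 3.1 The nonlinear term

Consider the function $\frac12d(\exp_{w(x)}P\xi,\exp_{w(y)}P\xi')^2$ of $z=(x,\xi)$ and $z'=(y,\xi')$. It is smooth for nearby $x,y$ and small $\xi,\xi'$. It vanishes to second order on $z=z'$. In coordinates it is therefore a quadratic form in $z-z'$ whose coefficients are smooth in $(z,z')$.

When we differentiate three times, at most two derivatives fall on the factors $z-z'$. On an edge, $|z-z'|\le Ch\gamma$, where $\gamma=1+|\nabla V|$. Since $|\omega_e|\le Ch^{m-2}$, for small $\|V\|_\infty$ we get
$$|\mathcal E'''(V)[A_1,A_2,A_3]|\le C\sum_{\{i,j,k\}=\{1,2,3\}}\int\big(\gamma[A_i]+|\nabla A_i|\big)\big(\gamma[A_j]+|\nabla A_j|\big)[A_k]. \tag{3.1}$$

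This has three consequences. If $V,V'$ are small in $W^{1,\infty}$, then
$$\|\mathcal N(V)-\mathcal N(V')\|_{-1,p}\le C\big(\|V\|_{1,\infty}+\|V'\|_{1,\infty}\big)\|V-V'\|_{1,p}. \tag{3.2}$$
If they are small in $W^{1,q}$, then
$$\|\mathcal N(V)-\mathcal N(V')\|_{-1,q}\le C\big(\|V\|_{1,q}+\|V'\|_{1,q}\big)\|V-V'\|_{1,q}. \tag{3.3}$$
Here we used $W^{1,q}\subset L^\infty$, $W^{1,q'}\subset L^{m/(m-1)}$ and $\frac2q+\frac{m-1}m=1$. Finally, if $\|V\|_\infty\le\varepsilon$ with $\varepsilon$ small, then
$$|\mathcal N(V)\phi|\le C\int\Big(|\nabla V|^2[\phi]+\varepsilon|\nabla V||\nabla\phi|\Big)+C\varepsilon^2\|\phi\|_{1,1}. \tag{3.4}$$

### 3.2 The Hessian

**Lemma 7.** *For $V,\phi\in X_h$,*
$$|H(V,\phi)-J(PV,P\phi)|\le Ch\|V\|_{1,p}\|\phi\|_{1,p'},\qquad |H(V,\phi)-a(V,\phi)|\le C\|V\|_p\|\phi\|_{1,p'}.$$

*Proof.* Fix a simplex $T$, and put $\sigma=PV$ and $\nu=\|V\|_{W^{1,\infty}(T)}$. Then $\|\sigma\|_{C^2(T)}\le C\nu$.

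For an edge $e=xy$ of $T$, let $\beta:[0,1]\to N$ be the geodesic from $w(x)$ to $w(y)$. Let $Y$ be the Jacobi field along $\beta$ with end values $V_x,V_y$. The second variation formula gives $H(V,V)=\sum_e\omega_eH_e(V)$, where
$$H_e(V)=\int_0^1|Y'|^2-\langle\mathrm{Rm}(Y,\dot\beta)\dot\beta,Y\rangle . \tag{3.5}$$
Use normal coordinates at $x$ and $w(x)$, and regard $e$ as a vector. Since $Y''=O(h^2\nu)$,
$$Y=\sigma+O(h\nu),\qquad Y'=\nabla_e\sigma+O(h^2\nu),\qquad \dot\beta=dw(e)+O(h^2).$$
Thus $H_e(V)=j_\sigma(e)+O(h^3\nu^2)$, with $j_\sigma$ evaluated at any point of $T$.

Every quadratic form $j$ on $T^0$ satisfies
$$\sum_{e\subset T}\omega_e^T\,j(e)=|T^0|\operatorname{tr}j. \tag{3.6}$$
Indeed, this holds for squares of linear forms by the definition of $\omega^T$, and these span all quadratic forms. It follows that
$$\sum_{e\subset T}\omega^T_eH_e(V)=\int_T\operatorname{tr}j_\sigma+O(h^{m+1}\nu^2).$$
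Replacing $\omega^0$ by $\omega$ costs $O(h^{m+2}\nu^2)$ per edge. Polarize on each simplex, sum, and apply Hölder's inequality. This proves the first estimate.

On sections of $w^*TN$, the covariant derivative differs from the ordinary derivative in $\mathbb R^n$ by a smooth term of order zero. One integration by parts therefore gives
$$J(PV,P\phi)=a(PV,P\phi)+O(\|V\|_p\|\phi\|_{1,p'}).$$
Since $I(PV)=V$, (2.4) gives $\|PV-V\|_{1,p}\le Ch\|V\|_{1,p}$, and likewise for $\phi$. The second estimate follows using (2.3). ∎

To handle the kernel of $J$ we add a penalty. Let $\langle V,W\rangle_h=\sum\mu_xV_x\cdot W_x$. On continuous sections this converges to the $L^2$ product. Choose a $\langle\cdot,\cdot\rangle_h$-orthonormal basis $(K_i)$ of $\ker J$, and set
$$\mathcal F(V)=\mathcal E(V)+\tfrac12\sum_i\langle V,K_i\rangle_h^2,\qquad L=\mathcal F''(0).$$
Then $\mathcal F'(V)=\mathcal R+LV+\mathcal N(V)$, and Lemma 7 gives
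$$|L(V,\phi)-a(V,\phi)|\le C\|V\|_p\|\phi\|_{1,p'}. \tag{3.7}$$
If $w$ is nondegenerate, then $\mathcal F=\mathcal E$.

**Lemma 8.** *For all small $h$, all $q\le p<\infty$ and all $V\in X_h$, we have $\|V\|_{1,p}\le Cp\|LV\|_{-1,p}$.*

*Proof.* For any $\phi\in S_h^n$, Lemma 5 with $B=P$ and (3.7) give
$$a(V,\phi)=L(V,I(P\phi))+O(\|V\|_p\|\phi\|_{1,p'}).$$
By Lemma 6(iii),
$$\|V\|_{1,p}\le Cp\big(\|LV\|_{-1,p}+\|V\|_p\big). \tag{3.8}$$

Suppose the lemma fails for $p=q$. Then there are $h_k\to0$ and $V_k$ with $\|V_k\|_{1,q}=1$ and $\|LV_k\|_{-1,q}\to0$. The base maps may vary in a compact subset of $Z$. After passing to a subsequence, they converge to some $w$, and $V_k\to V$ weakly in $W^{1,q}$ and uniformly. The limit is a section of $w^*TN$, and it is nonzero by (3.8).

Test with interpolants of smooth sections and use Lemma 7. In the limit,
$$J(V,\phi)+\langle\Pi V,\Pi\phi\rangle_{L^2}=0\quad\text{for all smooth sections }\phi,$$
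where $\Pi$ is the $L^2$ projection onto $\ker J=T_wZ$. Taking $\phi=\Pi V$ gives $\Pi V=0$. The equation then says $V\in\ker J$, so $V=0$. This is a contradiction.

For $p\ge q$ we now have $\|V\|_p\le C\|V\|_{1,q}\le C\|LV\|_{-1,q}\le C\|LV\|_{-1,p}$. Insert this into (3.8). ∎

### 3.3 An approximate solution

**Lemma 9.** *There is $V^1\in X_h$ such that, for $2\le p<\infty$,*
$$\|V^1\|_{1,\infty}\le Ch,\qquad \|V^1\|_p\le Cph^2,\qquad \|\mathcal R+LV^1\|_{-1,p}\le Cph^2 .$$
*In particular, $\|\mathcal R\|_{-1,q}\le Ch$.*

*Proof.* Embed $N$ isometrically in some $\mathbb R^k$ by Nash's theorem. Take a finite partition of unity $(\chi_i)$ on $M$, with $\chi_i$ compactly supported in a small ball $U_i$. Choose smooth functions $w_i:M\to\mathbb R^k$ that agree on $U_i$ with a lift of $w$. This lift gives an inclusion $\iota_i:w^*TN|_{U_i}\to\mathbb R^k$. Set
$$B_i=\chi_i\iota_iP,\qquad z_i=Rw_i-Iw_i,\qquad V^1=\sum_iI(B_i^{\mathsf T}z_i)\in X_h .$$
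Lemma 6(ii) gives the first two bounds.

Let $\phi\in X_h$ and $\psi_i=I(B_i\phi)$. The difference $d(y,y')^2-|y-y'|^2$ is smooth near the diagonal of $N\times N$ and vanishes there to fourth order. On an edge $e$, its first variation in the direction $\psi_i$ is therefore $O(h^3|\delta_e\psi_i|+h^4[\psi_i])$. Together with (2.2), this gives
$$\mathcal R(I(\chi_i\phi))=a(Iw_i,\psi_i)+O(h^2\|\phi\|_{1,1}).$$
By the definition of $R$, we have $a(Iw_i,\psi_i)=a(w_i,\psi_i)-a(z_i,\psi_i)$.

Harmonicity means that $\Delta w_i$ is normal to $N$ on $U_i$. Hence $\Delta w_i\cdot B_i\phi=0$ everywhere, and (2.4) gives
$$a(w_i,\psi_i)=-\int\Delta w_i\cdot(\psi_i-B_i\phi)=O(h^2\|\phi\|_{1,1}).$$
Lemmas 5 and 6(ii) give
$$a(z_i,\psi_i)=a(I(B_i^{\mathsf T}z_i),\phi)+O(ph^2\|\phi\|_{1,p'}).$$
Summing over $i$ yields $\mathcal R(\phi)+a(V^1,\phi)=O(ph^2\|\phi\|_{1,p'})$. Now apply (3.7). ∎

## 4. Proofs of Theorem 1 and Corollary 2

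### Step 1. A critical point of $\mathcal F$

The operator $L$ is invertible by Lemma 8. The equation $\mathcal F'(V^1+W)=0$ is equivalent to
$$W=-L^{-1}\big(\mathcal R+LV^1+\mathcal N(V^1+W)\big). \tag{4.1}$$
On the ball $\|W\|_{1,\ell}\le h$, (2.3) gives $\|V^1+W\|_{1,\infty}\le Ch$. Apply Lemmas 8 and 9 and (3.2) with $p=\ell$. The right side of (4.1) has norm at most $C\ell^2h^2$ and Lipschitz constant at most $C\ell h$. For small $h$ it therefore has a fixed point in the ball.

Using (4.1) again with $p=q$ gives $\|W\|_\infty\le C\|W\|_{1,q}\le Ch^2$. So the critical point $V_w=V^1+W$ satisfies
$$\|V_w\|_{1,\infty}\le Ch,\qquad \|V_w\|_p\le Cph^2,\qquad \|V_w\|_\infty\le C\|V_w\|_\ell\le C\ell h^2 . \tag{4.2}$$
The Hessian $\mathcal F''(V_w)$ is invertible, by Lemma 8 and (3.2).

### Step 2. Uniqueness in a fixed $C^0$ ball

We show that for a small fixed $\varepsilon$, and all small $h\le\varepsilon$, the only critical point of $\mathcal F$ with $\|V\|_\infty\le\varepsilon$ is $V_w$. The test function below is borrowed from the classical regularity theory of elliptic systems with quadratic growth.

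Let $V$ be such a critical point. By (3.4), (3.7) and $\|\mathcal R\|_{-1,q}\le Ch$, every $\phi\in X_h$ satisfies
$$|L(V,\phi)|+|a(V,\phi)|\le C\int\Big(|\nabla V|^2[\phi]+\varepsilon|\nabla V||\nabla\phi|\Big)+C\varepsilon\|\phi\|_{1,q'}. \tag{4.3}$$
Take $\phi=I(\psi V)$ with $0\le\psi\in S_h$. On each simplex,
$$[\phi]\le\varepsilon[\psi],\qquad \nabla\phi=[\psi]\nabla V+O(\varepsilon|\nabla\psi|).$$
Moreover,
$$\|[\psi]\nabla V\|_{q'}\le C\|\psi\|_{m/(m-1)}\|\nabla V\|_q\le C\|\psi\|_{1,q'}\|\nabla V\|_q .$$
Hence (4.3) gives
$$\int[\psi]|\nabla V|^2\le C\varepsilon\int[\psi]|\nabla V|^2+C\varepsilon(1+\|\nabla V\|_q)\|\psi\|_{1,q'} .$$
For small $\varepsilon$, the first term on the right is absorbed on the left.

Now let $\phi\in X_h$ be arbitrary and choose $\psi=I|\phi|$. Then $[\psi]=[\phi]$ and $\|\psi\|_{1,q'}\le C\|\phi\|_{1,q'}$. The last inequality bounds the quadratic term in (4.3), so
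$$\|LV\|_{-1,q}\le C\varepsilon(1+\|\nabla V\|_q).$$
For small $\varepsilon$, Lemma 8 gives $\|V\|_{1,q}\le C\varepsilon$.

If $V,V'$ are two such critical points, then Lemma 8 and (3.3) give $\|V-V'\|_{1,q}\le C\varepsilon\|V-V'\|_{1,q}$. Thus $V=V'$.

### Step 3. Removing the penalty

If $Z=\{w\}$, there is no penalty and nothing to do. In general, write $v_w=\exp_wV_w$, and regard $\mathcal F$ as a function of two variables:
$$\mathcal F(v,w)=E_h(v)+\tfrac12\sum_i\Theta_i(v,w)^2,\qquad \Theta_i(v,w)=\langle\log_wv,K_i(w)\rangle_h .$$
It does not depend on the orthonormal frame $(K_i)$ of $TZ$. Gram–Schmidt provides local frames whose derivatives in $w$ are bounded independently of $h$.

*Existence.* By Steps 1 and 2 and the implicit function theorem, $v_w$ depends smoothly on $w$. The function $w\mapsto\mathcal F(v_w,w)$ is invariant under the cocompact group, so it attains its minimum on $Z$. Since $\partial_v\mathcal F(v_w,w)=0$, at the minimum we have
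$$0=\sum_i\Theta_i\,\partial_w\Theta_i[K_j]\quad\text{for all }j .$$
The covariant derivative of $y\mapsto\log_yy'$ is $-\mathrm{Id}+O(d(y,y')^2)$. Therefore
$$\partial_w\Theta_i[K_j]=-\delta_{ij}+O(\|V_w\|_\infty).$$
This matrix is invertible, so all $\Theta_i$ vanish. Thus $v_w$ is discrete harmonic.

*Every nearby solution is some $v_w$.* Let $v$ be discrete harmonic and within $\varepsilon_0$ of $w_0\in Z$. Take a compact ball $D\subset Z$ about $w_0$ of small fixed radius. Its members are uniformly within $\varepsilon/2$ of $w_0$. The members of $\partial D$ are at $L^2$ distance at least some $c>0$ from $w_0$, and for small $h$ the same holds for the discrete $L^2$ distance. These choices are uniform in $w_0$ by cocompactness.

If $\varepsilon_0$ is small, the function $w\mapsto\sum\mu_xd(v(x),w(x))^2$ therefore attains its minimum over $D$ at an interior point $w$. At this point all $\Theta_i(v,w)$ vanish. So $\log_wv$ is a critical point of $\mathcal F$ with sup norm at most $\varepsilon$. By Step 2, $v=v_w$.

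### Step 4. Interpolation and energy

Let $v=v_w$ and $V=V_w$. On a simplex $T$, use normal coordinates on $N$ centred at the image under $w$ of a vertex. By (2.1),
$$|\hat v-Iv|+h|\nabla(\hat v-Iv)|\le Ch^3. \tag{4.4}$$
At a vertex, $v(x)-w(x)$ is a smooth function of $(x,V_x)$ that vanishes when $V_x=0$. Comparing $Iv$ with $Iw$, and $Iw$ with $w$, gives
$$|\hat v-w|\le C(h^2+[V]),\qquad |\nabla(\hat v-w)|\le C(h+\|V\|_{1,\infty}).$$
The same bounds hold for $\hat V$. With (4.2), this proves the three norm estimates.

Since $w$ is critical for $E$, Taylor's formula gives $|E(\hat v)-E(w)|\le C\|\hat V\|^2_{1,\infty}\le Ch^2$. Since $v$ is critical for $E_h$, we likewise have $|E_h(v)-E_h(w)|\le C\|V\|_{1,\infty}^2\le Ch^2$.

It remains to compare $E_h(w)$ with $E(w)$. Let $F_0$ and $F_1$ be isometric embeddings of $(M,g)$ and $(M,g+w^*g_N)$ in Euclidean spaces. The function
$$d(w(x),w(y))^2-|F_1(x)-F_1(y)|^2+|F_0(x)-F_0(y)|^2$$
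is smooth and symmetric near the diagonal, and it is $O(d(x,y)^3)$. Its expansion about the midpoint of $x$ and $y$ is even, so it is in fact $O(d(x,y)^4)$. By (2.2),
$$2E_h(w)=a(IF_1,IF_1)-a(IF_0,IF_0)+O(h^2).$$
For any fixed smooth $F$,
$$a(IF,IF)-a(F,F)=-2\int\Delta F\cdot(IF-F)+\|\nabla(IF-F)\|_2^2=O(h^2).$$
Finally, $a(F_1,F_1)-a(F_0,F_0)=2E(w)$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

A harmonic map $w$ exists by Eells–Sampson [ES] in case (i), and by Corlette [Co] in case (ii). Since the curvature is nonpositive, every Jacobi field $\sigma$ is parallel, and the curvature term of $j_\sigma$ vanishes. The following classical argument places $w$ in a clean family.

In case (i), if $\ker J=0$, take $Z=\{w\}$. Otherwise $dw$ takes values in the span of a nonzero parallel section, so $w$ maps into a geodesic line.

- If $w$ is constant, then $\rho$ is trivial. Take $Z=N$, on which the deck group acts cocompactly.
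- If $w$ is nonconstant, then $\ker J$ is one-dimensional and $\rho(\pi_1M)$ translates the line. This action is nontrivial, since harmonic functions on $M$ are constant. Take for $Z$ the translates of $w$ along the line. The cyclic group $\rho(\pi_1M)$ acts cocompactly on $Z$.

In case (ii), let $\mathfrak g$ be the Lie algebra of $\operatorname{Isom}_0(N)$. Identify each tangent space of $N$ with the corresponding space of infinitesimal transvections in $\mathfrak g$. The vanishing of the curvature term says that $[dw,\sigma]=0$. As a $\mathfrak g$-valued function, $\sigma$ therefore satisfies $d\sigma=\nabla\sigma+[dw,\sigma]=0$. So $\sigma$ is a constant element fixed by $\operatorname{Ad}\rho$. Hence the orbit of $w$ under the centralizer of $\rho$ is a clean family.

In both cases, $E_h$ is geodesically convex on the space of discrete maps, so its critical set is connected. On this set, the distance to $Z$ is continuous. By Theorem 1 it takes some value at most $Ch^2\ell$, and no value in $(Ch^2\ell,\varepsilon_0)$. Every critical point is therefore within $\varepsilon_0$ of $Z$, and Theorem 1(b) applies. ∎

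## 5. Proof of Theorem 3

(a) Choose a ball on which $|\nabla dw|\ge c$. On a simplex $T$ in this ball, use normal coordinates on $M$ and $N$. By (2.1) and (4.4), $\hat v$ is affine up to an error $O(h^3)$ whose gradient is $O(h^2)$. Up to errors of the same size, $w$ is a quadratic polynomial whose Hessian has norm at least $c$.

Since $T$ contains a ball of radius comparable to $h$,
$$\|\hat v-w\|_{L^2(T)}\ge ch^{2+m/2},\qquad \|\nabla(\hat v-w)\|_{L^\infty(T)}\ge ch .$$
There are at least $ch^{-m}$ such simplices, which gives the $L^2$ bound. The gradient bound follows because $\|\hat V\|_\infty=o(h)$.

(b) For the Poisson equation, the need for a logarithm was shown by Haverkamp [Hv]. Here it comes from an inconsistency of the cotangent Laplacian at an initial vertex. That inconsistency was observed in [GLM, §2.4].

*The example.* Let $N$ be a closed oriented hyperbolic surface, and let $M$ be the same surface with a metric that is flat on a disc. The harmonic map $w$ homotopic to the identity is a diffeomorphism [SY]. It is nondegenerate by the proof of Corollary 2. It cannot be affine on the flat disc, because $N$ is not flat. Hence any sufficiently fine regular mesh has a vertex $x_0$ with flat star and $\nabla dw(x_0)\ne0$.

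After an arbitrarily small perturbation of this mesh, we may assume
$$b:=\tfrac12\sum_{y\sim x_0}\omega_{x_0y}\,\nabla dw_{x_0}(y-x_0,y-x_0)\ne0 .$$
To see this, first arrange that the unit direction $e$ of one edge at $x_0$ has $\nabla dw(e,e)\ne0$. Arrange also that the two angles $\alpha,\alpha'$ at $x_0$ next to this edge have $\alpha+\alpha'\ne\pi$. As a function of the length of this edge, $b$ is then a quadratic polynomial with nonzero leading coefficient $-\frac14(\cot\alpha+\cot\alpha')\nabla dw(e,e)$.

Now subdivide $k$ times, so that $h\asymp2^{-k}$.

*The residual.* Let $x$ be a vertex in the open initial star of $x_0$. Its moments have the following properties.

- The first moment $\sum_y\omega_{xy}(y-x)$ vanishes, because $a(u,\lambda_x)=0$ for affine $u$.
- If $x\ne x_0$, its star consists of two half-stars, each made of three copies of one triangle $T$ related by translations and half-turns. By (3.6), each half-star contributes $2|T|\,\mathrm{Id}$ to the second moment.
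- If $x$ is not on an initial edge, its star is centrally symmetric, so the third moment vanishes.

Taylor expansion and $\operatorname{tr}\nabla dw=0$ now give $\mu_{x_0}\tau_{x_0}=4^{-k}b+O(h^3)$. At the other vertices on initial edges, $\mu_x\tau_x=O(h^3)$. At the remaining vertices, $\mu_x\tau_x=O(h^4)$.

Let $\chi$ be a fixed cutoff supported in the open initial star, with $\chi(x_0)=1$. We have $\mathcal R(\phi)=-\langle\tau,\phi\rangle_h$. The trace inequality bounds $h\sum|\phi_x|$, summed over the vertices on initial edges, by $C\|\phi\|_{1,2}$. Hence
$$-\mathcal R(I(\chi\phi))=4^{-k}\,b\cdot\phi(x_0)+O(h^2\|\phi\|_{1,2}).$$

*The lower bound.* Put $V=V_w$ and $U=I(\chi V)$. We know that $HV=-\mathcal R-\mathcal N(V)$ and $\|V\|_2+\|\mathcal N(V)\|_{-1,2}\le Ch^2$. Lemmas 5 and 7 therefore give
$$a(U,\phi)=4^{-k}\,b\cdot\phi(x_0)+O(h^2\|\phi\|_{1,2})\qquad(\phi\in X_h). \tag{5.1}$$
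Choose a smooth section $\sigma$ with $\sigma(x_0)=b$, and let $\zeta=-\log\max(h,d(\cdot,x_0))$. The test function $\phi=I(\zeta\sigma)$ has $\phi(x_0)=\ell b$ and $\|\phi\|_{1,2}\le C\ell^{1/2}$. So (5.1) gives $\|\nabla U\|_2\ge ch^2\ell^{1/2}$ for large $k$.

Taking $\phi=U$ instead gives
$$\|\nabla U\|_2^2\le Ch^2|V(x_0)|+Ch^2\big(\|\nabla U\|_2+h^2\big).$$
Together these imply $|V(x_0)|\ge ch^2\ell$. ∎

## 6. Proof of Theorem 4

We keep the notation $X_h$, $\mathcal E$ and $H_e$, now with the weights of Theorem 4. For $V\in X_h$ and an edge $e=xy$, put $s_x=|V_x|$ and
$$f_e(r)=\tfrac12d(\exp rV_x,\exp rV_y)^2,\qquad D_e=f_e(1)-f_e(0)-f_e'(0).$$
Then
$$\mathcal E(V)-\mathcal E(0)=-\langle\tau,V\rangle_h+\sum_e\omega_eD_e. \tag{6.1}$$

**Edge estimates.** Nonpositive curvature and the second variation formula give $f_e''\ge(\delta_es)^2$. Hence
$$H_e\ge0,\qquad D_e\ge\tfrac12(\delta_es)^2. \tag{6.2}$$
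Suppose $s_x,s_y\le\varepsilon$ with $\varepsilon$ small. Then (3.5) and the edgewise computation behind (3.1) give
$$\tfrac12|\delta_eV|^2-Ch^2\varepsilon^2\le H_e(V)\le C\big(|\delta_eV|^2+h^2\varepsilon^2\big),$$
$$|D_e-\tfrac12H_e(V)|\le C\varepsilon\big(|\delta_eV|^2+h^2\varepsilon^2\big).$$
It follows that
$$|\delta_eV|^2\le C(D_e+h^2\varepsilon^2),\qquad H_e(V)\le C(D_e+h^2\varepsilon^3). \tag{6.3}$$

The form $J$ is nonnegative and has no kernel, so it is coercive in $H^1$. Since $H_e\ge0$ and $\omega_e\ge c\,\omega_e^0$, Lemma 7 for the weights $\omega^0$ gives
$$\sum_e\omega_eH_e(W)\ge c\sum_e\omega_e^0H_e(W)\ge c\|W\|_{1,2}^2\qquad(W\in X_h). \tag{6.4}$$

**Quadratic growth.** Let $t^2=\langle V,V\rangle_h$. We claim that there are $\kappa,t_0>0$, independent of the mesh, such that
$$\sum_e\omega_eD_e\ge\kappa t^2\quad\text{whenever }t\le t_0 . \tag{6.5}$$

Suppose this fails for some $V$, with $\kappa$ and $t_0$ small. Let $\bar s$ be the mean of $Is$. By (6.2) and Poincaré's inequality, $\sum\mu_x(s_x-\bar s)^2\le C\kappa t^2$. Thus $\bar s\asymp t$, and at most $C\kappa h^{-m}$ vertices have $|s_x-\bar s|>\bar s/2$.

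Put $W_x=\zeta(s_x/\bar s)V_x$, where $\zeta$ is a fixed Lipschitz cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Then $\|W\|_2\ge ct$. On edges with $s_x,s_y\le2\bar s$, (6.3) gives $H_e(W)\le C(D_e+h^2t^3)$.

There are at most $C\kappa h^{-m}$ other edges. On each of them $|\delta_eW|^2\le C(D_e+h^2t^2)$, for one of two reasons:

- If $s_x,s_y\le4\bar s$, use $|\delta_eW|\le C|\delta_eV|$ and (6.3).
- Otherwise, either $W$ vanishes at both ends, or $|\delta_es|\ge\bar s\ge c|\delta_eW|$ and (6.2) applies.

So $H_e(W)\le C(D_e+h^2t^2)$ on these edges. Summing over all edges gives $\sum\omega_eH_e(W)\le C(\kappa+t)t^2$. For small $\kappa$ and $t_0$ this contradicts (6.4), which proves (6.5).

By (6.1) and (6.5), $\mathcal E(V)>\mathcal E(0)$ whenever $\eta/\kappa<t\le t_0$. If $\eta<\kappa t_0$, then $\mathcal E$ has a local minimum with $t\le\eta/\kappa$. By convexity, every discrete harmonic map is a global minimum. The energy is at most $\mathcal E(0)$ along the geodesic from $w$ to such a minimum, so every minimum has $t\le\eta/\kappa$. This proves the first assertion.

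**Uniform convergence.** We use De Giorgi's iteration. Let $v$ be discrete harmonic and $s_x=d(v(x),w(x))$. When $s_x>0$, let $\xi_0,\xi_1$ be the unit tangents at the two ends of the geodesic from $w(x)$ to $v(x)$. Convexity of the distance on $N\times N$ gives
$$s_y-s_x\ge\langle\xi_1,\log_{v(x)}v(y)\rangle-\langle\xi_0,\log_{w(x)}w(y)\rangle .$$
Therefore $\sum_y\omega_{xy}(s_x-s_y)\le\mu_x|\tau_x|\le C\mu_x$. This also holds when $s_x=0$.

Fix $\varepsilon\in(0,1)$, and put
$$u_j=I\big((s-\varepsilon(1-2^{-j}))_+\big),\qquad Y_j=\sum_x\mu_xu_j(x)^2 .$$
Testing the last inequality with $u_{j+1}$ gives $\|\nabla u_{j+1}\|_2^2\le C\|u_{j+1}\|_1$. Chebyshev's inequality gives
$$|\operatorname{supp}u_{j+1}|\le C_\varepsilon4^jY_j,\qquad \|u_{j+1}\|_1\le C_\varepsilon2^jY_j .$$
By Hölder's inequality and the embedding $H^1\subset L^{2m/(m-1)}$,
$$Y_{j+1}\le C\|u_{j+1}\|_{1,2}^2\,|\operatorname{supp}u_{j+1}|^{1/m}\le C_\varepsilon4^jY_j^{1+1/m}.$$
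Thus $Y_j\to0$ if $Y_0$ is below a threshold that depends on $\varepsilon$ but not on the mesh. Since $Y_0\le C\eta^2\to0$, eventually $\max s\le\varepsilon$. ∎

**Remark.** Suppose $N$ is Hadamard and $\sigma\ne0$ is a Jacobi field along $w$. Then $j_\sigma=0$. So $H_{xy}(I\sigma)$ is a smooth symmetric function of $(x,y)$ that is $O(d(x,y)^3)$, and hence $O(d(x,y)^4)$. The modulus of strong convexity of $E_h$ is then $O(h^2)$. The convexity hypothesis of [GLM, §4.2] therefore implies the nondegeneracy assumed in Theorem 4.
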